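\documentclass[fleqn,11pt]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{conv}{Convention}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newlist{enuma}{enumerate}{1}
\setlist[enuma]{label={\normalfont(\alph*)}}
\newlist{enumn}{enumerate}{1}
\setlist[enumn]{label={\normalfont(\arabic*)}}

\newcommand{\bbM}{\mathbb{M}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\frakC}{\mathfrak{C}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Flat}{\mathrm{flat}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Syn}{\mathrm{Syn}}
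\newcommand{\syn}{\mathrm{syn}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\up}{\mathord\Uparrow}
\newcommand{\set}[2]{\{\,#1\mid#2\,\}}
\newcommand{\defend}{\hfill$\lrcorner$}

\title[A Short Proof of the Definability Theorem]
{A Short Proof of the Definability Theorem\\for Eilenberg--Moore Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{algebraic language theory, monads, definability, profinite inequalities}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Blumensath's characterisation of the languages
definable in a compositional varietal logic, for monads on ordered sets with arbitrarily
many sorts. One ultrafilter argument replaces the theory of pseudo-varieties and the
Reiterman theorem on which the original proof rests.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Algebraic language theory turns the question of whether a language can be defined in some
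logic into a question about its syntactic algebra. The model case is first-order logic on
finite words, where a regular language is definable precisely when its syntactic semigroup
satisfies $x^\omega = x^{\omega+1}$ \cite{Sch65,MP71}.

Reiterman~\cite{Rei82} showed that profinite equations of this kind describe every
pseudo-variety of finite algebras, and Pin and Weil~\cite{PW96} treated the ordered case.
Versions for monads are due to Boja\'nczyk~\cite{Boj15} and to Ad\'amek, Chen, Milius and
Urbat~\cite{ACMU21}. Blumensath~\cite{Blu21} built a framework that admits infinitely many
sorts, as needed for infinite trees, and connected it to logic. His main result, the last
theorem of Section~9 of that article, states that the definability of a language is
equivalent to each of nine further conditions. We call it the \emph{Definability Theorem.}
It is Theorem~\ref{Thm: main} below.

The costly condition is that the syntactic algebra satisfy all profinitary inequalities
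valid in the so-called theory algebras of the logic. In~\cite{Blu21} it is handled by
proving that the definable algebras form a pseudo-variety, that the theory algebras generate
it, and that every pseudo-variety can be axiomatised. The last step takes two sections. It
uses a monad structure on profinitary terms, Priestley duality, Kan extensions and finitely
copresentable objects. Moreover, pseudo-varieties need an extra closure operation when there
are infinitely many sorts.

The present proof uses none of this. It rests on two observations. Firstly, if a language
is not definable, then no finite set of formulae separates it from its complement. An
ultrafilter limit of the pairs witnessing this is an inequality that holds in all theory
algebras and fails in the syntactic algebra (Proposition~\ref{Prop: limit}). The limit is
taken inside a single sort, where the algebras are finite, so the number of sorts plays no
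role. Secondly, the definability of an algebra can be tested on one surjective morphism from
a free algebra (Lemma~\ref{Lem: one morphism}), and theory algebras pass this test by
construction. This replaces the analysis of definably embedded subsets in~\cite{Blu21}.

The ingredients have a history. That profinite words can be viewed as ultrafilters of
regular languages goes back to Almeida~\cite{Alm94} and Pippenger~\cite{Pip97}, and
\cite{Boj15} applies Stone duality to monads. The closest precedent for
Proposition~\ref{Prop: limit} is the theorem of Gehrke, Grigorieff and Pin~\cite{GGP08} that
every lattice of regular word languages is described by profinite implications.
Skrzypczak~\cite{Skr11} extended it to countable families of objects and recognisers, using
compactness alone. Our argument is a variant of this compactness argument. What we add is
that, combined with the second observation, it yields the whole Definability Theorem without
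any variety theory. The definitions, the elementary Lemmas \ref{Lem: lift and factor},
\ref{Lem: congruence} and~\ref{Lem: separation}, and the routine implications of the theorem
follow~\cite{Blu21}. We prove all of them here, so that the only outside facts used are the
ultrafilter lemma and the universal property of free algebras. Our comparisons refer to the
journal article. We have not compared the proof with the later book manuscript~\cite{Blu24}.

Sections \ref{Sect: algebras}--\ref{Sect: logics} recall the notions occurring in the
theorem, together with the three elementary lemmas. Section~\ref{Sect: definable} contains
the two observations and the proof of the theorem.

\section{Monads and algebras}
\label{Sect: algebras}

Fix a set~$\Xi$ of \emph{sorts,} of any cardinality. We work in the category $\Pos^\Xi$. Its
objects, simply called \emph{sets,} are families $A = (A_\xi)_{\xi\in\Xi}$ of partial
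orders. Its morphisms, called \emph{functions,} preserve sorts and order. Relations only ever
relate elements of the same sort. A set is \emph{sort-wise finite} if each~$A_\xi$ is
finite, and \emph{finite} if it has finitely many elements in total. An \emph{alphabet} is a
finite set with the trivial order, and the letters $\Sigma$, $\Gamma$,~$X$ always denote
alphabets. We write
\[
  \up a := \set{b}{a \leq b}
  \qquad\text{and}\qquad
  \ker f := \set{\langle a,b\rangle}{f(a) \leq f(b)}\,.
\]

\begin{conv}
Throughout, $\langle\bbM,\Flat,\sing\rangle$ is a monad on $\Pos^\Xi$, with multiplication
$\Flat$ and unit $\sing$, that has the following two properties.
\begin{enumerate}[label=(M\arabic*)]
\item If $f$ is surjective, so is $\bbM f$.
\item If $f \leq g$ pointwise, then $\bbM f \leq \bbM g$ pointwise.
\end{enumerate}
\end{conv}

Every monad considered in~\cite{Blu21} qualifies. Property (M1) is one of the standing
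assumptions there. Another one is that $s \leq t$ holds in $\bbM B$ exactly when the two
projections map some $w \in \bbM R$ to $s$~and~$t$, where $R \subseteq B \times B$ is the
order of~$B$. This gives (M2): if $f \leq g$, then $\langle f,g\rangle$ maps into~$R$, and
$w := \bbM\langle f,g\rangle(r)$ witnesses $\bbM f(r) \leq \bbM g(r)$.

\begin{defi}
(a) An \emph{algebra} $\frakA = \langle A,\pi\rangle$ is a set~$A$ with a function
$\pi : \bbM A \to A$ such that $\pi\circ\sing = \id$ and
$\pi\circ\bbM\pi = \pi\circ\Flat$. A \emph{morphism} $h : \frakA \to \frakB$ is a function
with $h\circ\pi = \pi\circ\bbM h$. If there is a surjective morphism $\frakA \to \frakB$,
then $\frakB$~is a \emph{quotient} of~$\frakA$.

(b) The algebra $\bbM X = \langle\bbM X,\Flat\rangle$ is \emph{free}: for each function
$f : X \to A$, the \emph{extension} $\pi\circ\bbM f$ is the only morphism
$\beta : \bbM X \to \frakA$ with $\beta\circ\sing = f$ (see \cite[Section~4.1]{Bor94}).

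(c) We regard a finite subset $C \subseteq A$ as an alphabet by forgetting its order, and we
write $\ev_C : \bbM C \to \frakA$ for the extension of the inclusion. We call $\frakA$
\emph{finitary} if $A$~is sort-wise finite and some $\ev_C$ is surjective.
\defend
\end{defi}

Any morphism $\beta : \bbM\Gamma \to \frakA$ factors as $\ev_C\circ\bbM f$, where
$f := \beta\circ\sing$ and $C$~is the range of~$f$. Hence, sort-wise finite quotients
of~$\bbM\Gamma$ are finitary.

\begin{lem}\label{Lem: lift and factor}
Let $q : \frakA \to \frakB$ be a surjective morphism.
\begin{enuma}
\item Each morphism $\beta : \bbM X \to \frakB$ equals $q\circ\alpha$, for some morphism
  $\alpha : \bbM X \to \frakA$.
\item Each morphism $g : \frakA \to \frakC$ with $\ker q \subseteq \ker g$ equals
  $\varrho\circ q$, for some morphism $\varrho : \frakB \to \frakC$.
\end{enuma}
\end{lem}
\begin{proof}
(a) Pick $f(x) \in q^{-1}(\beta(\sing(x)))$, for $x \in X$. The map~$f$ is monotone because
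$X$~is trivially ordered. Its extension~$\alpha$ satisfies
$q\circ\alpha\circ\sing = \beta\circ\sing$, so $q\circ\alpha = \beta$.

(b) By the inclusion of kernels, $\varrho(q(a)) := g(a)$ is well-defined and monotone. We
have $\varrho\circ\pi\circ\bbM q = g\circ\pi = \pi\circ\bbM\varrho\circ\bbM q$, and
$\bbM q$ can be cancelled by~(M1).
\end{proof}

\begin{defi}
Let $\frakA$ be an algebra.

(a) Let $\sqsubseteq$ be a preorder on~$A$ containing~$\leq$, and let
$q : A \to A/{\sqsubseteq}$ be the map onto the associated partial order, so that
$\ker q = {\sqsubseteq}$. We call $\sqsubseteq$ a \emph{congruence ordering} if, for
$s,t \in \bbM A$,
\[
  \bbM q(s) \leq \bbM q(t) \quad\text{implies}\quad \pi(s) \sqsubseteq \pi(t)\,.
\]

(b) A \emph{context} is an element $p \in \bbM(A+\Box)$, where $\Box$~is a new element of
some sort~$\zeta$. For $a \in A_\zeta$, we put $p[a] := \pi(\bbM\sigma_a(p))$, where
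$\sigma_a : A+\Box \to A$ fixes~$A$ and sends $\Box$ to~$a$. The \emph{empty context}
$p = \sing(\Box)$ satisfies $p[a] = a$.
\defend
\end{defi}

\begin{lem}\label{Lem: congruence}
Let $\sqsubseteq$ be a congruence ordering on~$\frakA$.
\begin{enuma}
\item There is a unique algebra $\frakA/{\sqsubseteq}$ on the set $A/{\sqsubseteq}$ for
  which $q$~is a morphism.
\item If $a \sqsubseteq b$, then $p[a] \sqsubseteq p[b]$, for all contexts~$p$.
\end{enuma}
\end{lem}
\begin{proof}
(a) The function $\bbM q$ is surjective and, by definition,
$\ker\bbM q \subseteq \ker(q\circ\pi)$. So there is a unique function~$\pi'$ with
$\pi'\circ\bbM q = q\circ\pi$. By naturality of $\sing$ and $\Flat$,
\begin{align*}
  \pi'\circ\sing\circ q &= q\circ\pi\circ\sing = q\,, \\
  \pi'\circ\bbM\pi'\circ\bbM\bbM q &= q\circ\pi\circ\bbM\pi
    = q\circ\pi\circ\Flat = \pi'\circ\Flat\circ\bbM\bbM q\,.
\end{align*}
Cancelling the surjections $q$ and $\bbM\bbM q$ gives the two algebra laws.

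(b) We have $q\circ\sigma_a \leq q\circ\sigma_b$. By~(M2),
$\bbM q(\bbM\sigma_a(p)) \leq \bbM q(\bbM\sigma_b(p))$. Hence $p[a] \sqsubseteq p[b]$.
\end{proof}

\section{Languages and inequalities}
\label{Sect: languages}

\begin{defi}
(a) A \emph{language} is a subset $K \subseteq \bbM_\xi\Sigma$, for one sort~$\xi$. A
morphism $\beta : \bbM\Sigma \to \frakA$ \emph{recognises}~$K$ if $K = \beta^{-1}[P]$, for
an upwards closed $P \subseteq A_\xi$. In this case we also say that $\frakA$
recognises~$K$.

(b) For $s,t \in \bbM\Sigma$, we write $s \preceq_K t$ if $p[s] \in K$ implies
$p[t] \in K$, for all contexts $p \in \bbM_\xi(\bbM\Sigma+\Box)$.

(c) The language~$K$ \emph{has a syntactic algebra} if $\preceq_K$ is a congruence ordering
with a sort-wise finite quotient. We then denote the quotient by $\Syn(K)$ and the quotient
morphism by $\syn_K : \bbM\Sigma \to \Syn(K)$.
\defend
\end{defi}

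Note that $\Syn(K)$ is finitary. Using the empty context we see that $s \in K$ and
$s \preceq_K t$ imply $t \in K$. Thus $\syn_K$ recognises~$K$, with $P := \syn_K[K]$.

In~\cite{Blu21} the profinitary terms over~$X$ are the elements of the limit
$\widehat\bbM X$ of all morphisms from $\bbM X$ to finitary algebras. Limits of algebras
are formed sort by sort on the underlying sets, so this amounts to the following.

\begin{defi}
(a) A \emph{profinitary term} of sort~$\xi$ over~$X$ is a family $u = (u_\beta)_\beta$ with
one value $u_\beta \in B_\xi$ for each morphism $\beta : \bbM X \to \frakB$ into a finitary
algebra, such that
\[
  u_{h\circ\beta} = h(u_\beta)\,,
  \quad\text{for all morphisms $h : \frakB \to \frakC$ with $\frakC$ finitary.}
\]
(Up to isomorphism there is only a set of finitary algebras.)

(b) An \emph{inequality} $u \leq v$ is a pair of profinitary terms of the same sort over
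the same alphabet~$X$. It \emph{holds} in a finitary algebra~$\frakB$ if
$u_\beta \leq v_\beta$, for all morphisms $\beta : \bbM X \to \frakB$.
\defend
\end{defi}

\section{Logics}
\label{Sect: logics}

\begin{defi}
(a) A \emph{family of logics}~$L$ provides, for each $\Sigma$ and~$\xi$, a set
$L_\xi[\Sigma]$ of \emph{formulae} and a relation~$\models$ between $\bbM_\xi\Sigma$ and
$L_\xi[\Sigma]$. It also provides, functorially in $f : \Sigma \to \Gamma$, translations
$\lambda_f : L[\Gamma] \to L[\Sigma]$ such that $s \models \lambda_f(\varphi)$ is
equivalent to $\bbM f(s) \models \varphi$. The languages
$\Mod(\varphi) := \set{s}{s \models \varphi}$ are called \emph{$L$-definable.}

(b) $L$ is \emph{varietal} if the $L$-definable languages are closed under finite unions
and intersections (including the empty ones), under preimages by morphisms
$\bbM\Sigma \to \bbM\Gamma$, and under derivatives $K \mapsto \set{s}{p[s] \in K}$.

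(c) A \emph{subfamily} $\Delta \subseteq L$ consists of subsets
$\Delta[\Sigma] \subseteq L[\Sigma]$ that are closed under the translations. It is
\emph{finite} (\emph{sort-wise finite}) if each $\Delta[\Sigma]$ (each
$\Delta_\xi[\Sigma]$) is finite up to logical equivalence.

(d) For a set or a subfamily~$\Delta$ of formulae, $s \sqsubseteq_\Delta t$ means that $t$
satisfies every formula of~$\Delta$ that $s$~satisfies.

(e) We call a subfamily~$\Delta$ \emph{admissible} if it is sort-wise finite and
$\sqsubseteq_\Delta$ is a congruence ordering on every $\bbM\Sigma$. In this case the
\emph{theory algebra} $\Theta_\Delta\Sigma := \bbM\Sigma/{\sqsubseteq_\Delta}$ is defined,
and we denote the quotient morphism by $\theta_\Delta$.

(f) $L$ is \emph{$\bbM$-compositional} if every finite subfamily is contained in an
admissible one.
\defend
\end{defi}

A theory algebra is sort-wise finite, since $n$~formulae distinguish at most $2^n$ classes.
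Also, each formula $\varphi \in L[\Gamma]$ lies in a finite subfamily, namely the one given
by $\Phi[\Sigma] := \set{\lambda_f(\varphi)}{f : \Sigma \to \Gamma}$. If $L$~is
$\bbM$-compositional, every formula therefore belongs to an admissible subfamily.

\begin{lem}\label{Lem: separation}
Let $L$ be varietal, $K \subseteq \bbM_\xi\Sigma$, and let $\Phi \subseteq L_\xi[\Sigma]$
be finite up to logical equivalence. If $s \in K$ and $s \sqsubseteq_\Phi t$ always imply
$t \in K$, then $K$~is $L$-definable.
\end{lem}
\begin{proof}
The assumption gives
\[
  K = \bigcup_{s \in K}\ \bigcap\,\set{\Mod(\varphi)}{\varphi \in \Phi,\ s \models \varphi}\,,
\]
and only finitely many different sets $\Mod(\varphi)$ occur on the right.
\end{proof}

\section{Definable algebras}
\label{Sect: definable}

In this section $L$ is a varietal family of logics.

\begin{defi}
An algebra~$\frakA$ is \emph{$L$-definable} if it is finitary and the language
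$\ev_C^{-1}[\up a]$ is $L$-definable, for all finite $C \subseteq A$ and all $a \in A$.
\defend
\end{defi}

In the notation of~\cite{Blu21}, the language $\ev_C^{-1}[\up a]$ is the unordered version
of $\pi^{-1}(\up a) \cap \bbM C$. Our first observation is that one surjective morphism
suffices to test all these languages.

\begin{lem}\label{Lem: one morphism}
For a finitary algebra~$\frakA$, the conditions below are equivalent.
\begin{enumn}
\item $\frakA$ is $L$-definable.
\item There is a surjective morphism $q : \bbM\Gamma \to \frakA$ such that $q^{-1}[\up a]$
  is $L$-definable, for all $a \in A$.
\item $\frakA$ recognises only $L$-definable languages.
\end{enumn}
\end{lem}
\begin{proof}
(1)~$\Rightarrow$~(2) Take for~$q$ a surjective $\ev_C$.

(2)~$\Rightarrow$~(3) Let $\beta : \bbM\Sigma \to \frakA$ be a morphism and
$P \subseteq A_\xi$ upwards closed. By Lemma~\ref{Lem: lift and factor}\,(a), there is a
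morphism $\alpha : \bbM\Sigma \to \bbM\Gamma$ with $\beta = q\circ\alpha$. Then
\[
  \beta^{-1}[P] = \alpha^{-1}\Bigl[\,\bigcup_{a \in P} q^{-1}[\up a]\Bigr]\,,
\]
which is $L$-definable because $P$~is finite and $L$~is varietal.

(3)~$\Rightarrow$~(1) The languages $\ev_C^{-1}[\up a]$ are recognised by~$\frakA$.
\end{proof}

\begin{cor}\label{Cor: theory algebras}
Theory algebras and their quotients are $L$-definable.
\end{cor}
\begin{proof}
Let $\varrho : \Theta_\Delta\Gamma \to \frakA$ be a surjective morphism, possibly the
identity. Then $q := \varrho\circ\theta_\Delta$ is surjective and $\frakA$~is finitary.
Since $s \sqsubseteq_\Delta t$ implies $q(s) \leq q(t)$, each language $q^{-1}[\up a]$ is
$L$-definable by Lemma~\ref{Lem: separation}. Now apply Lemma~\ref{Lem: one morphism}.
\end{proof}

We come to the step that takes the place of the Reiterman theorem.

\begin{prop}\label{Prop: limit}
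Let $\frakA$ be a finitary algebra recognising a language $K \subseteq \bbM_\xi\Sigma$ that
is not $L$-definable. Then some inequality holds in every theory algebra, but not
in~$\frakA$.
\end{prop}
\begin{proof}
Put $I := K \times (\bbM_\xi\Sigma \setminus K)$ and, for $\varphi \in L_\xi[\Sigma]$,
\[
  I_\varphi :=
  \set{\langle s,t\rangle \in I}{s \models \varphi \text{ implies } t \models \varphi}\,.
\]
By Lemma~\ref{Lem: separation}, for every finite $\Phi \subseteq L_\xi[\Sigma]$ there is a
pair $\langle s,t\rangle \in I$ with $s \sqsubseteq_\Phi t$. Thus the sets~$I_\varphi$ have
the finite intersection property, and some ultrafilter~$\calU$ on~$I$ contains them all.

Let $\beta : \bbM\Sigma \to \frakB$ be a morphism into a finitary algebra. As $B_\xi$ is
finite, there is exactly one pair $u_\beta,v_\beta \in B_\xi$ such that
\[
  J_\beta :=
  \set{\langle s,t\rangle \in I}{\beta(s) = u_\beta \text{ and } \beta(t) = v_\beta}
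\]
belongs to~$\calU$. If $h : \frakB \to \frakC$ is a morphism of finitary algebras, any pair
in $J_\beta \cap J_{h\circ\beta}$ shows that $u_{h\circ\beta} = h(u_\beta)$ and
$v_{h\circ\beta} = h(v_\beta)$. Hence $u$ and~$v$ are profinitary terms. We claim that
$u \leq v$ is the required inequality.

Let $\frakB$ be a theory algebra and $\beta : \bbM\Sigma \to \frakB$ a morphism. By
Corollary~\ref{Cor: theory algebras} and Lemma~\ref{Lem: one morphism}, some
formula~$\varphi$ defines $\beta^{-1}[\up u_\beta]$. Pick
$\langle s,t\rangle \in J_\beta \cap I_\varphi$. From $\beta(s) = u_\beta$ we get
$s \models \varphi$. Hence $t \models \varphi$, that is, $u_\beta \leq \beta(t) = v_\beta$.
So $u \leq v$ holds in~$\frakB$.

Finally, write $K = \gamma^{-1}[P]$ with $\gamma : \bbM\Sigma \to \frakA$ a morphism and
$P$~upwards closed. Any pair $\langle s,t\rangle \in J_\gamma$ gives
$u_\gamma = \gamma(s) \in P$ and $v_\gamma = \gamma(t) \notin P$. Therefore
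$u_\gamma \nleq v_\gamma$.
\end{proof}

For instance, take $\bbM A = A^+$, first-order logic, and $K = (aa)^+$. Every formula has
the same truth value on $a^{n!}$ and $a^{n!+1}$ once $n$~is large. So we may choose
for~$\calU$ any non-principal ultrafilter concentrated on these pairs, and the proof
produces the familiar inequality $a^\omega \leq a^{\omega+1}$.

It remains to put the pieces together. In the statement below, $\Gamma$~ranges over
alphabets and $\Delta$~over sort-wise finite subfamilies of~$L$. Wherever $\Theta_\Delta$ or
$\theta_\Delta$ occurs, $\Delta$~is understood to be admissible.

\begin{thm}[Definability Theorem, Blumensath~\cite{Blu21}]\label{Thm: main}
Suppose that the family~$L$ is varietal and $\bbM$-compositional, and that the language
$K \subseteq \bbM_\xi\Sigma$ has a syntactic algebra. Then the ten conditions below are
equivalent.
\begin{enumn}
\item Some formula of~$L$ defines~$K$.
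\item Some $L$-definable algebra recognises~$K$.
\item The algebra $\Syn(K)$ is $L$-definable.
\item Some theory algebra $\Theta_\Delta\Gamma$ has $\Syn(K)$ as a quotient.
\item For some~$\Delta$, there is a surjective morphism
  $\varrho : \Theta_\Delta\Sigma \to \Syn(K)$ with $\syn_K = \varrho\circ\theta_\Delta$.
\item Some theory algebra $\Theta_\Delta\Gamma$ recognises~$K$.
\item For some~$\Delta$, the morphism $\theta_\Delta : \bbM\Sigma \to \Theta_\Delta\Sigma$
  recognises~$K$.
\item Every inequality that holds in all theory algebras holds in $\Syn(K)$.
\item For some~$\Delta$ and all $s,t \in \bbM_\xi\Sigma$, if $s \in K$ and
  $s \sqsubseteq_\Delta t$, then $t \in K$.
\item For some~$\Delta$, we have ${\sqsubseteq_\Delta} \subseteq {\preceq_K}$
  on $\bbM\Sigma$.
\end{enumn}
\end{thm}
\begin{proof}
We prove (1)~$\Rightarrow$~(5) and then return from (5) to~(1) along four paths, which
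together visit all conditions.

(1)~$\Rightarrow$~(5) Let $\Delta$ be an admissible subfamily containing a formula that
defines~$K$. If $s \sqsubseteq_\Delta t$, then $p[s] \sqsubseteq_\Delta p[t]$ for all
contexts~$p$, by Lemma~\ref{Lem: congruence}\,(b). In particular, $p[s] \in K$ implies
$p[t] \in K$. Thus $\ker\theta_\Delta \subseteq \ker\syn_K$, and
Lemma~\ref{Lem: lift and factor}\,(b) provides~$\varrho$. It is surjective because $\syn_K$
is.

(5)~$\Rightarrow$~(10)~$\Rightarrow$~(9)~$\Rightarrow$~(1) These hold, in this order, by
monotonicity of~$\varrho$, by taking the empty context, and by Lemma~\ref{Lem: separation}.

(5)~$\Rightarrow$~(7)~$\Rightarrow$~(6)~$\Rightarrow$~(2)~$\Rightarrow$~(1) Write
$K = \syn_K^{-1}[P]$ with $P$~upwards closed. Then $\varrho^{-1}[P]$ is upwards closed and
$K = \theta_\Delta^{-1}[\varrho^{-1}[P]]$, which is~(7). The next implication is trivial,
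and the last two are Corollary~\ref{Cor: theory algebras} and
Lemma~\ref{Lem: one morphism}.

(5)~$\Rightarrow$~(4)~$\Rightarrow$~(3)~$\Rightarrow$~(2) The first implication is trivial,
the second is Corollary~\ref{Cor: theory algebras}, and the third holds because $\Syn(K)$
recognises~$K$.

(4)~$\Rightarrow$~(8)~$\Rightarrow$~(1) Let $\varrho : \Theta_\Delta\Gamma \to \Syn(K)$ be a
surjective morphism and let $u \leq v$ be an inequality over~$X$ that holds in
$\Theta_\Delta\Gamma$. By Lemma~\ref{Lem: lift and factor}\,(a), each morphism
$\beta : \bbM X \to \Syn(K)$ has the form $\varrho\circ\alpha$. Hence
\[
  u_\beta = \varrho(u_\alpha) \leq \varrho(v_\alpha) = v_\beta\,,
\]
which proves~(8). The implication (8)~$\Rightarrow$~(1) is Proposition~\ref{Prop: limit}
for $\frakA = \Syn(K)$.
\end{proof}

\begin{rem}
(a) Of the assumptions that \cite{Blu21} places on the monad, we have only used their
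consequences (M1) and~(M2). In particular, $\bbM$~need not preserve injectivity or
preimages.

(b) The inequality in Proposition~\ref{Prop: limit} has the same alphabet and the same sort
as~$K$. It is therefore enough to check such inequalities in~(8).

(c) We have never used that $\Delta$ is closed under the translations~$\lambda_f$. The
theorem and its proof remain valid if $\Delta$ ranges over arbitrary sort-wise finite sets
of formulae, with $\Theta_\Delta\Gamma$ defined whenever $\sqsubseteq_\Delta$ is a
congruence ordering on~$\bbM\Gamma$.
\end{rem}

\begin{thebibliography}{ACMU21}

\bibitem[ACMU21]{ACMU21}
J.~Ad\'amek, L.-T. Chen, S.~Milius, and H.~Urbat.
Reiterman's theorem on finite algebras for a monad.
\emph{ACM Transactions on Computational Logic}, 22(4), 2021. arXiv:2101.00942.

\bibitem[Alm94]{Alm94}
J.~Almeida.
\emph{Finite Semigroups and Universal Algebra}.
World Scientific, 1994.

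\bibitem[Blu21]{Blu21}
A.~Blumensath.
Algebraic language theory for Eilenberg--Moore algebras.
\emph{Logical Methods in Computer Science}, 17(2):6:1--6:60, 2021. arXiv:2006.08316.

\bibitem[Blu24]{Blu24}
A.~Blumensath.
\emph{Abstract Algebraic Language Theory}.
Book manuscript, Brno, 2024.

\bibitem[Boj15]{Boj15}
M.~Boja\'nczyk.
Recognisable languages over monads.
arXiv:1502.04898, 2015.

\bibitem[Bor94]{Bor94}
F.~Borceux.
\emph{Handbook of Categorical Algebra}, volume~2.
Cambridge University Press, 1994.

\bibitem[GGP08]{GGP08}
M.~Gehrke, S.~Grigorieff, and J.-\'E. Pin.
Duality and equational theory of regular languages.
In \emph{ICALP 2008, Part~II}, LNCS 5126, pages 246--257. Springer, 2008.

\bibitem[MP71]{MP71}
R.~McNaughton and S.~Papert.
\emph{Counter-Free Automata}.
MIT Press, 1971.

\bibitem[Pip97]{Pip97}
N.~Pippenger.
Regular languages and Stone duality.
\emph{Theory of Computing Systems}, 30:121--134, 1997.

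\bibitem[PW96]{PW96}
J.-\'E. Pin and P.~Weil.
A Reiterman theorem for pseudovarieties of finite first-order structures.
\emph{Algebra Universalis}, 35:577--595, 1996.

\bibitem[Rei82]{Rei82}
J.~Reiterman.
The Birkhoff theorem for finite algebras.
\emph{Algebra Universalis}, 14:1--10, 1982.

\bibitem[Sch65]{Sch65}
M.~P. Sch\"utzenberger.
On finite monoids having only trivial subgroups.
\emph{Information and Control}, 8:190--194, 1965.

\bibitem[Skr11]{Skr11}
M.~Skrzypczak.
Equational theories of profinite structures.
arXiv:1111.0476, 2011.

\end{thebibliography}

\end{document}
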